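# Photonic crystals of thin rods with exactly and independently prescribed TM and TE gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzmann and Lotoreichik constructed crystals of rods of radius $r$ whose TM spectrum avoids intervals of length of order $r^2|\ln r|$ around finitely many given points. We prove that, in any bounded window, the TM gaps and the TE gaps can be prescribed exactly and independently of each other. The crystal consists of thin rods and tubes of a single non-magnetic dielectric in vacuum. In particular, complete photonic band gaps can be prescribed exactly. For the original family of Holzmann and Lotoreichik we improve $r^2|\ln r|$ to $1/|\ln r|$ and show that this order is optimal.

## 1. Introduction

Let $\varepsilon\ge1$ be a bounded periodic permittivity on $\mathbb R^2$. In-plane electromagnetic waves in the corresponding non-magnetic crystal are governed by
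$$\Theta_\varepsilon=-\varepsilon^{-1}\Delta\quad\text{(TM modes)},\qquad \Upsilon_\varepsilon=-\operatorname{div}\varepsilon^{-1}\nabla\quad\text{(TE modes)}.$$
A frequency $\omega$ lies in a complete photonic band gap when $(\omega/c)^2\notin\sigma(\Theta_\varepsilon)\cup\sigma(\Upsilon_\varepsilon)$; see [FK].

### Previous results

Holzmann and Lotoreichik [HL] asked how to put finitely many given frequencies into band gaps. Fix $0<\lambda_1<\dots<\lambda_N$, a bounded domain $\Omega\ni0$, a lattice $\Lambda$, and points $y_1,\dots,y_N$ distinct modulo $\Lambda$. They considered the permittivity
$$w_r=1+\sum_{n=1}^N\frac{m_n}{r^2|\Omega|}\mathbf 1_{\Lambda+y_n+r\Omega},\qquad m_n=\frac{2\pi}{\lambda_n|\ln r|}+\frac{c_n|\Omega|}{|\ln r|^2}.\tag{1}$$
Their main theorem states that, for a suitable lattice, suitable $c_n$ and small $r$, no point of $\sigma(\Theta_{w_r})$ is closer than $\lambda_1r^2|\ln r|$ to any $\lambda_n$. They also show that $\sigma(\Upsilon_{w_r})$ contains any given interval $[0,L]$ for small $r$. So these gaps are not complete.

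The strongest related results that I know are the following.

* Khrabustovskyi [K1] made the first gaps of $-b^{-1}\operatorname{div}a\nabla$ converge to given intervals, varying both $a$ and $b$. Exner and Khrabustovskyi [EK] obtained such control with $\delta'$-interactions.
* Khrabustovskyi and Khruslov [KK] obtained complete gaps of a two-dimensional Maxwell operator that converge to given intervals. They use perfect conductors, and one polarization has no spectrum in the window.
* On periodic graphs, [K2] prescribes the left endpoints of the gaps exactly for quantum graphs, and [KM] constructs weighted discrete graphs with prescribed spectrum.
* Ammari, Gao and Qiu [AGQ] constructed TE operators with infinitely many gaps, without prescribing their endpoints.

### New results

Fix $L>0$. Call $p=(a_1,b_1,\dots,a_m,b_m)$ *admissible* if
$$0<a_1<b_1<\dots<a_m<b_m<L,$$
and put $G(p)=\bigcup_j(a_j,b_j)$. We allow $m=0$, in which case $G(p)=\emptyset$.

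**Theorem 1.** *Let $p^{\rm M}$ and $p^{\rm E}$ be any two admissible vectors, possibly of different lengths, and let $\Omega$ be a bounded domain. For every sufficiently small $h>0$ there is $K_0$ such that, for every $K\ge K_0$, some $h\mathbb Z^2$-periodic function $\varepsilon:\mathbb R^2\to\{1,K\}$ satisfies*
$$\sigma(\Theta_\varepsilon)\cap[0,L]=[0,L]\setminus G(p^{\rm M}),\qquad \sigma(\Upsilon_\varepsilon)\cap[0,L]=[0,L]\setminus G(p^{\rm E}).$$
*In each period cell, $\{\varepsilon=K\}$ is a finite disjoint union of rods (homothetic copies of $\Omega$) and square tubes. For fixed $h$, their diameters and their total area are $O(1/K)$. If $G(p^{\rm E})=\emptyset$, there are no tubes.*

Two special cases relate directly to [HL].

* If $G(p^{\rm E})=\emptyset$, the crystal consists of thin rods of cross-section $\Omega$ and has no TE gaps in $[0,L]$, as in [HL]. Its TM gaps now have arbitrary prescribed endpoints, and they do not shrink as the rods get thinner.
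* If $p^{\rm M}=p^{\rm E}$, the complete band gaps in $[0,L]$ are exactly the prescribed intervals. This solves the design problem of [HL] for both polarizations at once.

Compared with [K1, EK, KK], the gaps are exact, the two polarizations are prescribed independently, and only one dielectric is used.

Every periodic crystal has TM and TE spectra that are locally finite unions of closed intervals and contain a right neighbourhood of $0$. Theorem 1 therefore realizes every possible pair of spectra in a bounded window, leaving aside spectra with isolated points. It says nothing about the spectrum above $L$, and we do not estimate $K_0$.

The number of rods per cell in Theorem 1 grows with $K$. For the family (1), where this number is fixed, we find the true order of the gaps.

**Theorem 2.** *Fix $\lambda_n$, $\Omega$, $\Lambda$ and $y_n$ as in (1).*

(i) *For all $c_1,\dots,c_N$ and $L$ there is $C$ such that, for small $r$, every $\lambda\in[0,L]$ with $\min_n|\lambda-\lambda_n|\ge C/|\ln r|$ belongs to $\sigma(\Theta_{w_r})$.*

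(ii) *For every $T>0$ there are $s>0$ and $c_1,\dots,c_N$ such that, with $\Lambda,y_n$ replaced by $s\Lambda,sy_n$,*
$$\Big[\lambda_n-\frac T{|\ln r|},\ \lambda_n+\frac T{|\ln r|}\Big]\cap\sigma(\Theta_{w_r})=\emptyset$$
*for all $n$ and all small $r$.*

### Method

We first build separate TM and TE model media with approximately the right gaps (§3). Both imitate a Stieltjes string [GK]. Weakly conducting walls and Dirichlet–Neumann bracketing are used as in [K1, EK], and thin dielectric walls go back to [FK].

We then reproduce both models with one microstructure (§5). This requires compressing the TM model by a large factor $P$. Each TM band then folds into $P^2$ bands, and a small perturbation could open unwanted gaps between them. A count modulo 4 excludes this for odd $P$ (§4). Eigenvalue counting with odd periods was used for the discrete Laplacian in [EF, HJ].

Finally, Brouwer's theorem makes the endpoints exact (§6), in the spirit of Colin de Verdière [CdV].

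## 2. Floquet preliminaries

Let $Q=(-\frac12,\frac12)^2$ and $\boldsymbol\pi=(\pi,\pi)$. Norms without a subscript are $L^2$ norms on the period cell.

Let $\gamma,\rho$ be $\mathbb Z^2$-periodic functions, bounded above and below by positive constants. Let $H(\gamma,\rho)=-\rho^{-1}\operatorname{div}\gamma\nabla$, a self-adjoint operator in $L^2(\mathbb R^2,\rho\,dx)$. Put
$$q(u)=\int_Q\gamma|\nabla u|^2,\qquad M(u)=\int_Q\rho|u|^2,\qquad V_k=e^{ik\cdot x}H^1_{\rm per}(Q).$$
Let $E_1(k)\le E_2(k)\le\cdots$ be the min–max values of $q/M$ on $V_k$. By Floquet theory [Ku], the spectrum is $\bigcup_i[\alpha_i,\beta_i]$, where $\alpha_i=\min E_i$, $\beta_i=\max E_i$ and $\alpha_1=0$.

Given $m\ge0$ and $d\ge1$, call the operator *$(m,d)$-regular* if
$$\beta_{(m+1)d}>L,\qquad \beta_i>\min(\alpha_{i+1},L)\quad\text{for all }i<(m+1)d\text{ with }d\nmid i.\tag{2}$$
Its *edge vector* is $(\beta_d,\alpha_{d+1},\dots,\beta_{md},\alpha_{md+1})$. The complement of the spectrum in $[0,\infty)$ is $\bigcup_i(\beta_i,\alpha_{i+1})$. Hence an $(m,d)$-regular operator with admissible edge vector $p$ satisfies
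$$\sigma\cap[0,L]=[0,L]\setminus G(p).\tag{3}$$

We use the following standard convergence criterion.

**Lemma 3.** *Let $k_n\to k$, and let $(\gamma_n,\rho_n)$ be coefficient pairs with energy forms $q_n$. Assume that $\rho_n\to\rho$ in $L^1(Q)$, with uniform positive upper and lower bounds. Assume also:*

(C) *Every sequence $u_n\in V_{k_n}$ with $q_n(u_n)+\|u_n\|^2$ bounded is relatively compact in $L^2(Q)$. If a subsequence converges to $u$, then $u\in V_k$ and $q(u)\le\liminf q_n(u_n)$ along it.*

(R) *For every $\eta>0$ and every finite-dimensional space $U$ of smooth $k$-quasiperiodic functions there are linear maps $I_n:U\to V_{k_n}$ such that $I_nu\to u$ in $L^2$ and, for large $n$, $q_n(I_nu)\le q(u)+\eta\|u\|^2$ on $U$.*

*Then $E_j(k_n;\gamma_n,\rho_n)\to E_j(k;\gamma,\rho)$ for every $j$.*

*Proof.* Condition (R), density of smooth functions and min–max give the upper bound. For the lower bound, pass to a subsequence that realizes the lower limit and along which the first $j$ orthonormal eigenfunctions converge in $L^2$. Their limits are $M$-orthonormal. By (C), $q/M$ on their span is at most that lower limit. ∎

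Suppose that also $\gamma_n\to\gamma$ in $L^1$, with uniform positive bounds. Then (C) follows from Rellich's theorem and $\gamma_n^{1/2}\nabla u_n\rightharpoonup\gamma^{1/2}\nabla u$, and (R) holds with $I_nu=e^{i(k_n-k)\cdot x}u$. So, under uniform positive bounds, **$E_j$ is jointly continuous in $k$ and $(\gamma,\rho)\in L^1\times L^1$.**

## 3. Two model media

The next lemma is classical [GK]. We include the proof because we need continuity in $p$.

**Lemma 4.** *For admissible $p$ there are positive $\mu_0,\dots,\mu_m$ with sum 1 and positive $\kappa_1,\dots,\kappa_m$, all continuous in $p$, with the following property. The form*
$$\mathsf q(z)=\sum_{j=1}^m\kappa_j|z_j-z_{j-1}|^2\quad\text{relative to}\quad \mathsf M(z)=\sum_{j=0}^m\mu_j|z_j|^2$$
*has eigenvalues $b_0:=0,b_1,\dots,b_m$ on $\mathbb C^{m+1}$, and eigenvalues $a_1,\dots,a_m$ on $\{z_0=0\}$.*

*Proof.* Let $\mathcal F_n$ be the set of functions $F(\lambda)=\mu+\sum_{i=1}^n w_i/(s_i-\lambda)$ with $\mu,w_i>0$ and $0<s_1<\dots<s_n$. For $n\ge1$, the function $F-\mu$ has one zero $t_i$ in each interval $(s_i,s_{i+1})$. With $\kappa=\sum w_i$,
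$$\frac1{F-\mu}=-\frac\lambda\kappa+R(\lambda),\qquad R(\lambda)=\frac{\sum w_is_i}{\kappa^2}+\sum_{i=1}^{n-1}\frac1{F'(t_i)(\lambda-t_i)}.$$
The function $R$ is positive at $0$ and at $\infty$, and for $n\ge2$ it decreases between its poles. So it has $n-1$ simple positive zeros, and $1/R\in\mathcal F_{n-1}$.

By interlacing, $F_0=\prod_j(b_j-\lambda)/(a_j-\lambda)$ belongs to $\mathcal F_m$. Iterating the step above gives
$$F_{j-1}=\mu_{j-1}+\big(F_j^{-1}-\lambda/\kappa_j\big)^{-1},\qquad F_m=\mu_m,$$
with positive coefficients that are continuous in $p$.

Eliminating $z_m,\dots,z_1$ from the matrix $\mathsf q-\lambda\mathsf M$ by Schur complements gives the same recursion. Therefore
$$-\lambda F_0(\lambda)=\frac{\det(\mathsf q-\lambda\mathsf M)}{\det\big((\mathsf q-\lambda\mathsf M)|_{z_0=0}\big)}.$$
The two determinants have degrees $m+1$ and $m$, so this identifies both spectra. Finally, divide all coefficients by $\sum\mu_j$. ∎

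Let $p$ range over a compact set of admissible vectors, and let $h>0$ be small. We define two functions on $Q$ and extend them periodically.

**TM model.** Put $r_0=\frac14$, $r_j=r_{j-1}\exp(-2\pi/(h^2\kappa_j))$ and $B_j=B(0,r_j)$. Define
$$\rho_p=\mu_0+\sum_{j=1}^m\frac{\mu_j}{|B_j|}\mathbf 1_{B_j}.$$

**TE model.** Define $s_j>0$ by $4s_j^2=\mu_j+\dots+\mu_m$, so that $s_0=\frac12$. For $1\le j\le m$ let $W_j=\{s_j<|x|_\infty<s_j+h\}$. Define
$$\gamma_p=h^4\kappa_j/|W_j|\ \text{ on }W_j,\qquad \gamma_p=1\ \text{ elsewhere}.$$
For small $h$ the walls $W_j$ are disjoint and lie in $Q$, and $\gamma_p\le1$.

**Lemma 5.** *For either of the operators $H(h^{-2},\rho_p)$ and $H(h^{-2}\gamma_p,1)$, as $h\to0$ and uniformly in $p$,*
$$E_j(0)\to b_{j-1}\ \ (j\le m+1),\qquad E_j(\boldsymbol\pi)\to a_j\ \ (j\le m).$$
*For small $h$, uniformly in $p$,*
$$\begin{aligned}&\min E_j=E_j(0)<E_j(\boldsymbol\pi)\quad(j\le m+1),\\ &\max E_j=E_j(\boldsymbol\pi)<E_{j+1}(0)\quad(j\le m),\\ &E_{m+1}(\boldsymbol\pi)>L,\qquad \min E_{m+2}>L.\end{aligned}\tag{4}$$

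*Proof.* Call a function *even* if it is even in each coordinate. Let $q,M$ be the forms of the operator in question. We construct linear maps $J:\mathbb C^{m+1}\to H^1(Q)$ and $A:H^1(Q)\to\mathbb C^{m+1}$ with the following properties, where $o(1)$ is uniform in $p,z,u$.

(a) $Jz$ is even and equals $z_0$ on $\partial Q$. Moreover $q(Jz)=\mathsf q(z)$ and $M(Jz)=(1+o(1))\mathsf M(z)$.

(b) $\mathsf q(Au)\le(1+o(1))q(u)$ and $M(u)\le(1+o(1))\mathsf M(Au)+o(1)q(u)$.

(c) $|(Au)_0|^2\le o(1)q(u)$ for $u\in V_{\boldsymbol\pi}$.

*Step 1: the TM model.* Let $z_j=(Au)_j$ be the mean of $u$ over $\partial B_j$. Let $Jz$ be the radial function that equals $z_j$ on $\partial B_j$, is harmonic between consecutive circles, and is constant in $B_m$ and outside $B_0$. Then $AJz=z$, and $q(Jz)=\mathsf q(z)$ by the choice of the radii. Radial harmonic functions minimize the energy for given circle means, so $\mathsf q(Au)\le q(u)$.

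The Poincaré and trace inequalities, together with scaling, give
$$|B_j|^{-1}\int_{B_j}|u-z_j|^2+\int_Q|u-z_0|^2+\int_{\partial Q}|u-z_0|^2\le C\|\nabla u\|^2=Ch^2q(u).$$
Hence $|M(u)^{1/2}-\mathsf M(Au)^{1/2}|\le Chq(u)^{1/2}$, which completes (a) and (b). Functions in $V_{\boldsymbol\pi}$ have mean zero on $\partial Q$, which gives (c).

*Step 2: the TE model.* The walls divide $Q$ into chambers $D_0,\dots,D_m$, numbered from the outside, with $|D_j|=\mu_j+O(h)$. Let $Jz$ equal $z_j$ on $D_j$ and be affine in $|x|_\infty$ on each wall. Then (a) follows by direct computation.

Let $z_j=(Au)_j$ be the mean of $u$ over $D_j$. The chambers are uniformly bi-Lipschitz to fixed connected domains, so
$$\int_{D_j}|u-z_j|^2+\int_{\partial D_j}|u-z_j|^2\le Ch^2q(u).\tag{5}$$
This gives (c).

Let $q_j$ be the contribution of $W_j$ to $q(u)$. Let $\Gamma_j=\{|x|_\infty=s_j\}$, with outer normal $\mathbf n$. Integrating along normal segments,
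$$\int_{\Gamma_j}|u(x+h\mathbf n)-u(x)|^2\le h\int_{W_j}|\nabla u|^2=(8s_j+4h)\,q_j/\kappa_j.$$
Since $\Gamma_j$ has length $8s_j$, (5) gives $\kappa_j|z_j-z_{j-1}|^2\le q_j+Chq(u)$. Integrating along rays from the origin gives
$$\int_{W_j}|u|^2\le Ch\int_{\Gamma_j}|u|^2+Ch^2\int_{W_j}|\nabla u|^2\le Ch\big(|z|^2+q(u)\big).$$
These two estimates and (5) prove (b).

*Step 3: eigenvalues.* Let $\nu_j$ and $\delta_j$ be the Neumann and Dirichlet eigenvalues on $Q$. Let $\nu_j^e$ and $\delta_j^e$ be those on even functions. Then
$$\nu_j\le E_j(k)\le\delta_j\le\delta^e_j,\qquad \nu_j\le\nu_j^e.$$
By (a), $\nu_j^e\le b_{j-1}+o(1)$ for $j\le m+1$, and $\delta^e_j\le a_j+o(1)$ for $j\le m$.

Apply (b) on the subspace where $Au$ is $\mathsf M$-orthogonal to the first $j-1$ eigenvectors of $\mathsf q$. This subspace has codimension at most $j-1$. We obtain $\nu_j\ge b_{j-1}-o(1)$ for $j\le m+1$, and $\nu_{m+2}\to\infty$.

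By (c), property (b) remains true on $V_{\boldsymbol\pi}$ when $(Au)_0$ is replaced by zero. The same argument then gives $E_j(\boldsymbol\pi)\ge a_j-o(1)$ for $j\le m$, and $E_{m+1}(\boldsymbol\pi)\to\infty$.

Thus $\nu_j,\nu_j^e\to b_{j-1}$ for $j\le m+1$, and $E_j(\boldsymbol\pi),\delta_j,\delta_j^e\to a_j$ for $j\le m$. Each $\nu^e_j$ is a Neumann eigenvalue and each $\delta^e_j$ is a Dirichlet eigenvalue. The limits are distinct, so $\nu_j^e=\nu_j$ and $\delta_j^e=\delta_j$ for small $h$.

The coordinate reflections preserve $V_0$, $V_{\boldsymbol\pi}$ and both forms. The even functions in $V_0$ are all the even functions in $H^1(Q)$. The even functions in $V_{\boldsymbol\pi}$ are the even functions in $H^1_0(Q)$. So $\nu_j$ is a Bloch eigenvalue at $0$, and $\delta_j$ is a Bloch eigenvalue at $\boldsymbol\pi$. Since $\delta_j<\nu_{j+1}$ for $j\le m$ and $\nu_{m+1}<\nu_{m+2}$, we must have $\nu_j=E_j(0)$ and $\delta_j=E_j(\boldsymbol\pi)$. This proves the lemma. ∎

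By (4), both models are $(m,1)$-regular. Their edge vectors tend to $p$ uniformly.

## 4. Folded bands overlap

**Lemma 6.** *Let $c>0$ be a constant and let $\rho$ be invariant under the rotation $R$ by $\pi/2$. Suppose that $H(c,\rho)$ satisfies (4). Then, for every odd $P$, the $\mathbb Z^2$-periodic operator $H(c,P^2\rho(P\,\cdot))$ is $(m,P^2)$-regular, with edge vector*
$$\big(E_1(\boldsymbol\pi),E_2(0),\dots,E_m(\boldsymbol\pi),E_{m+1}(0)\big).$$

*Proof.* Let $\mathcal T=(2\pi/P)\mathbb Z^2/2\pi\mathbb Z^2$. The Bloch eigenvalues of the new operator at $Pk$ are the numbers $E_j(k+t)$ with $j\ge1$ and $t\in\mathcal T$. Write $[\alpha_i,\beta_i]$ for its bands. The formula for the edge vector and the inequality $\beta_{(m+1)P^2}>L$ follow directly from (4).

Suppose that (2) fails. Then there are $j\le m+1$ and $i$ with $(j-1)P^2<i<jP^2$ such that
$$\lambda:=\beta_i\le\min(\alpha_{i+1},L).$$
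By (4), all $E_l$ with $l<j$ lie strictly below $\lambda$, and all $E_l$ with $l>j$ lie strictly above it.

Put $f=E_j-\lambda$, and call $k$ *good* if $f$ has no zero on $k+\mathcal T$. For good $k$, exactly $i$ folded eigenvalues lie below $\lambda$. So $f$ is negative at exactly $i-(j-1)P^2$ points of $k+\mathcal T$. In particular,
$$\Sigma(k)=\sum_{t\in\mathcal T}\operatorname{sgn}f(k+t)$$
has the same value for all good $k$.

Near every zero of $f$ the eigenvalue $E_j$ is simple, hence real analytic in $k$. The interior of $\{f=0\}$ is therefore both open and closed. It is empty, because $f$ is not constant. Thus good points exist, and since $0<i-(j-1)P^2<P^2$, the function $f$ takes both signs. By (4),
$$f(0)<0<f(\boldsymbol\pi).$$

For $x\in X:=\mathcal T\cup(\boldsymbol\pi+\mathcal T)$, let $f_x$ be the lowest nonzero homogeneous Taylor term of $f$ at $x$. If $f(x)\neq0$, this is the constant $f(x)$. Choose $e\in\mathbb R^2$ with $f_x(e)\ne0$ for all $x\in X$. For small $s>0$ we have $\operatorname{sgn}f(x+se)=\operatorname{sgn}f_x(e)$, so $se$ and $\boldsymbol\pi+se$ are good.

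The function $f$ and the sets $\mathcal T$ and $\boldsymbol\pi+\mathcal T$ are $R$-invariant. Hence $f_x$ and $f_{Rx}$ have the same degree $d$, and $f_{-x}(e)=(-1)^df_x(e)$. A four-point orbit $\{\pm x,\pm Rx\}$ therefore contributes to $\Sigma$ the amount
$$\big(1+(-1)^d\big)\big(\operatorname{sgn}f_x(e)+\operatorname{sgn}f_{Rx}(e)\big)\in\{0,\pm4\}.$$
Since $P$ is odd, the only point with $x=-x$ is $0$ in $\mathcal T$, and $\boldsymbol\pi$ in $\boldsymbol\pi+\mathcal T$. All other orbits have four points. Consequently
$$\Sigma(se)\equiv-1,\qquad \Sigma(\boldsymbol\pi+se)\equiv1\pmod 4.$$
This contradicts the constancy of $\Sigma$. ∎

## 5. One microstructure for both models

**Proposition 7.** *Let $p$ range over a compact set $\mathcal P$ in a Euclidean space. Let $\gamma^p,\rho^p$ be $\mathbb Z^2$-periodic, continuous in $p$ in the $L^1(Q)$ norm, and such that*
$$1\le1/\gamma^p\le\rho^p/2\le C_0.$$
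*Assume that in $Q$ the function $\gamma^p$ is locally constant off the boundaries of finitely many squares, which move continuously with $p$.*

*Then for all large $K$ there are $\mathbb Z^2$-periodic functions $\varepsilon=\varepsilon_{K,p}$ with values in $\{1,K\}$, continuous in $p$ in the $L^1(Q)$ norm, such that for every $j$*
$$E_j(k;1,\varepsilon)\to E_j(k;1,\rho^p),\qquad E_j(k;\varepsilon^{-1},1)\to E_j(k;\gamma^p,1)$$
*as $K\to\infty$, uniformly in $k$ and $p$. The set $\{\varepsilon=K\}$ consists of rods and tubes as in Theorem 1. There are no tubes if $\gamma^p\equiv1$.*

*Proof. Construction.* Divide $Q$ into squares $S$ of side $\ell=1/\lceil K\rceil$, and write $\langle\cdot\rangle_S$ for the mean over $S$. In each $S$ place the tube
$$T_S=\{x\in S:\ \ell K^{-2}<\operatorname{dist}(x,\partial S)<\ell K^{-2}+t_S\},\qquad t_S=\frac{\ell\,(\langle1/\gamma^p\rangle_S-1)}{2(K-1)}.$$
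Since $|T_S|\le4\ell t_S$, we have $(K-1)|T_S|\le\ell^2(\langle\rho^p\rangle_S-2)$. So there is a unique $d_S>0$ with
$$\ell^2+(K-1)\big(|T_S|+d_S^2|\Omega|\big)=\int_S\rho^p.$$
At the centre $x_S$ of $S$ place the rod $x_S+d_S\Omega$. We have $t_S=O(\ell/K)$ and $d_S=O(\ell K^{-1/2})$, so all rods and tubes are disjoint for large $K$.

Set $\varepsilon=K$ on the rods and tubes, and $\varepsilon=1$ elsewhere. This function is $L^1$-continuous in $p$, and
$$\int_S\varepsilon=\int_S\rho^p\quad\text{for every }S.\tag{6}$$

*TM convergence.* Let $\Pi u=\langle u\rangle_S$ on each $S$. Then $\|u-\Pi u\|\le\ell\|\nabla u\|$. By (6), $\Pi u$ has the same norm in $L^2(\varepsilon\,dx)$ and in $L^2(\rho^pdx)$. Hence, for large $K$,
$$\big|\,\|u\|_{L^2(\varepsilon dx)}-\|u\|_{L^2(\rho^pdx)}\big|\le2K^{-1/2}\|\nabla u\|.$$
Both $j$-th eigenvalues are bounded by the $j$-th eigenvalue of the free Laplacian. Min–max now gives uniform convergence.

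*TE convergence.* By compactness of the parameter set and continuity of the limit, it suffices to consider sequences $K_n\to\infty$, $p_n\to p$, $k_n\to k$. Write $\gamma_n=\gamma^{p_n}$ and $\gamma=\gamma^p$. We check (C) and (R) for
$$q_n(u)=\int_Q\varepsilon^{-1}|\nabla u|^2,\qquad q(u)=\int_Q\gamma|\nabla u|^2.$$
We omit the index $n$ from $K,\ell,\varepsilon$.

Define $\varepsilon_1$ on each $S$ as follows. It equals $K$ where the distance to the two vertical sides of $S$ lies in $(\ell K^{-2},\ell K^{-2}+t_S)$, and it equals $1$ elsewhere. Define $\varepsilon_2$ in the same way from the horizontal sides. These functions have three properties.

* On $S$, $\varepsilon_i$ depends only on $x_i$ and has mean $\langle1/\gamma_n\rangle_S$.
* We have $\varepsilon\ge\varepsilon_i$ outside a set $Z\subset Q$ of area $O(K^{-3})$. In each $S$, the set $Z$ consists of eight rectangles of size $t_S\times\ell K^{-2}$.
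* We have $\varepsilon=\varepsilon_1$ on every horizontal line at distance at least $C\ell K^{-1/2}$ from all horizontal sides and horizontal midlines of the squares. Let $\chi(x_2)$ be the indicator of these lines.

*Compactness.* For $u\in V_{k_n}$, extended quasiperiodically, let $u^\ell(x)$ be the mean of $u$ over $x+\ell Q$. Then $u^\ell\in V_{k_n}$. By (6), the mean of $\varepsilon$ over $x+\ell Q$ is at most $8C_0$. The Cauchy–Schwarz inequality gives
$$|\nabla u^\ell(x)|^2\le8C_0\,\ell^{-2}\int_{x+\ell Q}\varepsilon^{-1}|\nabla u|^2.$$
Thus $\|\nabla u^\ell\|^2\le8C_0\,q_n(u)$. Also
$$\|u-u^\ell\|^2\le\ell^2\|\nabla u\|^2\le q_n(u)/K.$$
By Rellich's theorem, the sequences in (C) are relatively compact in $L^2$, and their limit points lie in $V_k$.

*Lower bound.* Let $u_n\to u$ be such a convergent sequence, and let $\phi\in C_c^\infty(Q)$. Since $\chi$ does not depend on $x_1$,
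$$\int\varepsilon^{-1}|\partial_1u_n|^2\ge\int\chi\big(2\operatorname{Re}(\bar\phi\,\partial_1u_n)-\varepsilon|\phi|^2\big)=-2\operatorname{Re}\int\chi u_n\partial_1\bar\phi-\int\chi\varepsilon_1|\phi|^2.$$
Here $\chi\to1$ in measure, and $\int_S\chi\varepsilon_1=(1-O(K^{-1/2}))\int_S\gamma_n^{-1}$ for each $S$. So the right side tends to
$$2\operatorname{Re}\int\bar\phi\,\partial_1u-\int\gamma^{-1}|\phi|^2.$$
The supremum of this expression over $\phi$ is $\int\gamma|\partial_1u|^2$. The same argument applies to $\partial_2$. This proves (C).

*Upper bound.* Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, vanishing near the boundaries of the squares associated with $\gamma$. For large $n$, the function $\gamma_n$ is locally constant on the $3\ell$-neighbourhood of $\operatorname{supp}\zeta$.

On each $S$ that meets $\operatorname{supp}\zeta$, let $w_i(x_i)$ solve $w_i'=\gamma_n\varepsilon_i-1$ and vanish at both ends of the side of $S$. This is possible because $\gamma_n\varepsilon_i$ has mean 1. We have $|w_i|\le\ell$. Adjacent such squares carry congruent tubes, so $\zeta w_i$ is Lipschitz.

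For $u\in U$ put $v=e^{i(k_n-k)\cdot x}u$ and
$$I_nu=v+\zeta\,(w_1\partial_1v+w_2\partial_2v)\in V_{k_n}.$$
Then $I_nu\to u$ uniformly, and
$$\partial_iI_nu=(1-\zeta+\zeta\gamma_n\varepsilon_i)\,\partial_iv+O(\ell)\|u\|.$$
By convexity,
$$\varepsilon^{-1}(1-\zeta+\zeta\gamma_n\varepsilon_i)^2\le1-\zeta+\zeta\gamma_n^2\varepsilon_i+K^2\mathbf 1_Z.$$
Now $K^2|Z|\to0$, and $\gamma_n^2\varepsilon_i$ has mean $\gamma_n$ on each square that meets $\operatorname{supp}\zeta$. Therefore
$$q_n(I_nu)\le\int(1-\zeta+\zeta\gamma)|\nabla u|^2+o(1)\|u\|^2\quad\text{on }U.$$
Choosing $\zeta$ close to 1 in $L^1(Q)$ proves (R). Lemma 3 completes the proof. ∎

## 6. Proof of Theorem 1

Let $p^*=(p^{\rm M},p^{\rm E})\in\mathbb R^{2m}\times\mathbb R^{2m'}$. Choose $\eta>0$ so small that the cube
$$\mathcal P=\{p=(p',p''):|p-p^*|_\infty\le\eta\}$$
consists of pairs of admissible vectors. We choose $h$, $P$ and $K$, in this order.

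**Choice of $h$.** By Lemma 5, for every sufficiently small $h$ and all $p\in\mathcal P$, the models $H(h^{-2},\rho_{p'})$ and $H(h^{-2}\gamma_{p''},1)$ satisfy (4). Their combined edge vector is within $\eta/2$ of $p$. Fix such an $h$.

**Choice of $P$.** The functions $\rho_{p'}$ and $\gamma_{p''}$ now have positive upper and lower bounds, uniformly on $\mathcal P$. Put $\gamma^p=\gamma_{p''}$, and fix an odd $P$ so large that
$$\rho^p:=P^2\rho_{p'}(P\,\cdot)\ge2/\gamma^p\qquad\text{for all }p\in\mathcal P.$$
By Lemma 6, $H(h^{-2},\rho^p)$ is $(m,P^2)$-regular and has the same edge vector as the TM model. The operator $H(h^{-2}\gamma^p,1)$ is $(m',1)$-regular. By continuity and compactness, the finitely many strict inequalities (2) hold with a positive margin independent of $p$.

**Choice of $K$.** Apply Proposition 7. For all $K\ge K_0$ and all $p\in\mathcal P$, the operators
$$H(h^{-2},\varepsilon_{K,p})\quad\text{and}\quad H(h^{-2}\varepsilon_{K,p}^{-1},1)\tag{7}$$
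are $(m,P^2)$-regular and $(m',1)$-regular, respectively. Their combined edge vector $\Phi_K(p)$ satisfies $|\Phi_K(p)-p|_\infty\le\eta$. For fixed $K$, it is continuous in $p$ by §2.

The continuous map $p\mapsto p^*+p-\Phi_K(p)$ sends $\mathcal P$ into itself. By Brouwer's theorem it has a fixed point $p$, and then $\Phi_K(p)=p^*$. By (3), the operators (7) have exactly the required spectra in $[0,L]$.

Finally, put $\varepsilon(x)=\varepsilon_{K,p}(x/h)$. By scaling, $\Theta_\varepsilon$ and $\Upsilon_\varepsilon$ are unitarily equivalent to the operators (7). ∎

## 7. Proof of Theorem 2

Put $\tau=1/|\ln r|$. We work with $s\Lambda$ and $sy_n$, where $0<s\le1$. Choose a period parallelogram of $\Lambda$, and representatives $y_n$, so that it contains disjoint closed discs $\overline{B(y_n,R)}$. Its dilation by $s$ is our period cell. The notation $V_k$, $E_j(k)$ now refers to this cell and to $\Theta_{w_r}$. Choose $R'$ with $\Omega\subset B(0,R')$.

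Let $\phi_n$ equal 1 on $B(sy_n,rR')$, vanish outside $B(sy_n,sR)$, and be harmonic in between. Then
$$\kappa:=\|\nabla\phi_n\|^2=\frac{2\pi}{\ln\big(sR/(rR')\big)},\qquad \|\phi_n\|\le Cs\kappa,$$
and
$$A_n:=\frac\kappa{m_n}=\lambda_n-\tau\lambda_n\Big(\ln\frac{sR}{R'}+\frac{c_n\lambda_n|\Omega|}{2\pi}\Big)+O(\tau^2).\tag{8}$$

For an $H^1$ function $u$ on the cell, let $\xi_n$ be its mean over the inner circle around $sy_n$ minus its mean over the outer circle. Write
$$u=v+\sum_n\xi_n\phi_n.$$
The two circle means of $v$ agree for each $n$. Hence $\nabla v\perp\nabla\phi_n$, and $\|\nabla u\|^2=\|\nabla v\|^2+\kappa|\xi|^2$.

Let $\langle\cdot\rangle_n$ denote the mean over the $n$-th rod. Poincaré's inequality on the inner disc and the trace inequality on the outer disc give
$$\langle|v|^2\rangle_n\le C\big(\|\nabla v\|^2+s^{-2}\|v\|^2\big),\tag{9}$$
with $C$ independent of $r$ and $s$. Consider the form
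$$\mathfrak f_\lambda(u)=\|\nabla u\|^2-\lambda\int w_r|u|^2=\|\nabla v\|^2+\kappa|\xi|^2-\lambda\|u\|^2-\lambda\sum_nm_n\langle|v+\xi_n|^2\rangle_n.$$
If $\mathfrak f_\lambda$ is negative definite on a $j$-dimensional subspace of $V_k$, then $E_j(k)<\lambda$. If it is positive definite on a subspace of codimension at most $j-1$, then $E_j(k)>\lambda$.

### Proof of (i)

Take $s=1$. Expand the squares and use (9) and Young's inequality. For each $\delta>0$, all $\lambda\in[0,L]$ and small $r$, this gives
$$\Big|\mathfrak f_\lambda(u)-\big(\|\nabla v\|^2-\lambda\|v\|^2\big)-\sum_nm_n(A_n-\lambda)|\xi_n|^2\Big|\le\delta\|v\|_{H^1}^2+C_\delta\tau^2|\xi|^2.\tag{10}$$

Suppose that (i) fails. Then along some sequence $r\to0$ there are points $\lambda=\lambda(r)\in[0,L]\setminus\sigma(\Theta_{w_r})$ with $\min_n|\lambda-\lambda_n|/\tau\to\infty$. We may assume that $\lambda\to\lambda_*$ and that $J=\#\{n:\lambda_n<\lambda\}$ is constant. By (8), $m_n(A_n-\lambda)/\tau^2$ tends to $-\infty$ for $n\le J$ and to $+\infty$ for $n>J$.

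Assume first that $\lambda_*>0$. The free Bloch eigenvalues $E^0_i(k)$ are the numbers $|k+g|^2$, with $g$ in the dual lattice. Cross the circle $|k|^2=\lambda_*$ at a point that lies on none of its translates by nonzero $g$. This produces $i,k,k'$ with
$$E_i^0(k)<\lambda_*<E_i^0(k').$$

Consider the subspace of $V_{k'}$ on which $\xi_1=\dots=\xi_J=0$ and $v$ is orthogonal to the first $i-1$ free eigenfunctions. By (10) with $\delta$ small, $\mathfrak f_\lambda$ is eventually positive definite there. Thus $E_{i+J}(k')>\lambda$.

The $v$-components of the first $i$ free eigenfunctions at $k$ converge in $H^1$ to those eigenfunctions, because their coefficients $\xi_n$ are bounded and $\|\phi_n\|_{H^1}\to0$. By (10), $\mathfrak f_\lambda$ is eventually negative definite on the $(i+J)$-dimensional span of these components and $\phi_1,\dots,\phi_J$. Thus $E_{i+J}(k)<\lambda$.

So $\lambda$ lies in a band, which is a contradiction. If $\lambda_*=0$, then $J=0$, and the positivity argument gives $E_1(k')>\lambda\ge0=E_1(0)$ for any fixed $k'$ outside the dual lattice. This is again a contradiction. ∎

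### Proof of (ii)

We choose $s$ at the end. Constants denoted by $C$ are independent of $s$ and $c_n$. The $O$-terms and the required smallness of $r$ may depend on them.

By (8), we can choose $c_n=c_n(s)$ so that
$$A_n=\lambda_n-(T+1)\tau+O(\tau^2)\quad\text{for all }n.$$
Fix $n$. Testing with $\phi_1,\dots,\phi_n$, which have disjoint supports, gives $E_n(k)\le A_n<\lambda_n-T\tau$ for all $k$. It remains to prove that $E_{n+1}(k)>\lambda:=\lambda_n+T\tau$ for all $k$.

Let $v_0$ be the mean of $v$ over the cell. Impose the $n$ linear conditions
$$\xi_1=\dots=\xi_{n-1}=0,\qquad v_0=-B\tau\xi_n,\tag{11}$$
where $B$ is chosen below. We have $\|v-v_0\|\le Cs\|\nabla v\|$. Applying (9) to $v-v_0$, we get for every $D>0$
$$\langle|v+\xi_j|^2\rangle_j\le(1+D\tau)|\xi_j+v_0|^2+C\Big(1+\frac1{D\tau}\Big)\|\nabla v\|^2.$$
Also
$$\lambda\|u\|^2\le Cs^2\big(\|\nabla v\|^2+(1+B^2)\tau^2|\xi|^2\big).$$
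Since $\lambda m_j\le C\tau$, we can fix $D$, independently of $s$, so that
$$\mathfrak f_\lambda(u)\ge\Big(\frac12-Cs^2\Big)\|\nabla v\|^2-Cs^2(1+B^2)\tau^2|\xi|^2+\sum_jX_j,$$
where
$$X_j=\kappa\Big(|\xi_j|^2-\frac\lambda{A_j}(1+D\tau)|\xi_j+v_0|^2\Big).$$

Define $B$ by $2B=1+D+(2T+1)/\lambda_1$. Under the conditions (11),
$$X_n=2\pi\tau^2\Big(2B-D-\frac{2T+1}{\lambda_n}+O(\tau)\Big)|\xi_n|^2\ge\big(2\pi+O(\tau)\big)\tau^2|\xi_n|^2.$$
For $j<n$ we have $X_j=O(\tau^3)|\xi_n|^2$. For $j>n$ we have $\lambda/A_j\to\lambda_n/\lambda_j<1$, so
$$X_j\ge c'\tau|\xi_j|^2-O(\tau^3)|\xi_n|^2$$
with some $c'>0$. Hence $\sum_jX_j\ge\tau^2|\xi|^2$ for small $r$.

Now choose $s$ with $Cs^2(1+B^2)\le\frac14$. Then
$$\mathfrak f_\lambda(u)\ge\tfrac14\|\nabla v\|^2+\tfrac34\tau^2|\xi|^2.$$
Under (11), the right side vanishes only for $u=0$. Therefore $E_{n+1}(k)>\lambda$ for all $k$. ∎

## References

[AGQ] H. Ammari, Y. Gao, J. Qiu, *The Maxwell Bethe–Sommerfeld problem I: Thin-layer induction and results for planar TE modes*, arXiv:2611.20188.

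[CdV] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. 20 (1987).

[EF] M. Embree, J. Fillman, *Spectra of discrete two-dimensional periodic Schrödinger operators with small potentials*, arXiv:1701.00863.

[EK] P. Exner, A. Khrabustovskyi, *Gap control by singular Schrödinger operators in a periodically structured metamaterial*, arXiv:1802.07522.

[FK] A. Figotin, P. Kuchment, *Band-gap structure of spectra of periodic dielectric and acoustic media. II. Two-dimensional photonic crystals*, SIAM J. Appl. Math. 56 (1996).

[GK] F. R. Gantmacher, M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.

[HJ] R. Han, S. Jitomirskaya, *Discrete Bethe–Sommerfeld conjecture*, arXiv:1707.03482.

[HL] M. Holzmann, V. Lotoreichik, *Spectral analysis of photonic crystals made of thin rods*, Asymptot. Anal. 110 (2018); arXiv:1701.05107.

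[K1] A. Khrabustovskyi, *Periodic elliptic operators with asymptotically preassigned spectrum*, Asymptot. Anal. 82 (2013); arXiv:1201.3729.

[K2] A. Khrabustovskyi, *Periodic quantum graphs with predefined spectral gaps*, J. Phys. A 53 (2020).

[KK] A. Khrabustovskyi, E. Khruslov, *Creating and controlling band gaps in periodic media with small resonators*, arXiv:2212.08100.

[KM] A. Khrabustovskyi, A. Muranova, *Periodic discrete graphs with prescribed spectrum*, arXiv:2606.06398.

[Ku] P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016); arXiv:1510.00971.
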